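\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{thmlinks}{Theorem \ref{thm:links}}
\newtheorem*{thmno}{Theorem \ref{thm:no}}
\newtheorem*{thmtwo}{Theorem \ref{thm:two}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pt}{\mathrm{pt}}

\title{Unknotting 2-knots by a single torus surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any two smooth 2-knots in $S^4$ are related by a single torus surgery in the complement that returns the standard $S^4$. This settles, for spheres, the problem of whether knotted surfaces can be unknotted by torus surgeries that preserve $S^4$. We show that a link of $n$ spheres can be unknotted by $n$ such surgeries, that this bound is sharp, and that some links of projective planes cannot be unknotted by any number of them. We also show that every connected surface can be unknotted by two torus surgeries if the intermediate manifold is allowed to be $(S^1\times S^3)\#(S^2\times S^2)$.
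\end{abstract}

\maketitle

\section{Introduction}

All manifolds and embeddings below are smooth, and all 4-manifolds are oriented. The symbol $\nu(\cdot)$ stands for a tubular neighborhood, and $P_+,P_-$ for the two standard projective planes in $S^4$, whose normal Euler numbers are $2$ and $-2$. A closed connected surface in $S^4$ is \emph{unknotted} if it is a connected sum of standard spheres, tori and projective planes. A disconnected surface is unknotted if it is a split union of unknotted components.

A \emph{torus surgery} removes a neighborhood $\nu(T)\cong T^2\times D^2$ of a torus $T$ and glues in a new copy of $T^2\times D^2$. The result is determined by the \emph{slope}, which is the class in $H_1(\partial\nu(T))$ of the new circle $\pt\times\partial D^2$. We say that surfaces $F,F'\subset S^4$ differ by an \emph{admissible surgery} if one torus surgery in the complement of $F$ turns $(S^4,F)$ into a pair that is orientation-preservingly diffeomorphic to $(S^4,F')$. This relation is symmetric, since a torus surgery is undone by a surgery on its core torus.

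\begin{theorem}\label{thm:main}
Any two 2-knots in $S^4$ differ by a single admissible surgery. In particular, every 2-knot can be unknotted by one admissible surgery.
\end{theorem}

This answers the following question from the K3 problem list in the case of spheres.

\begin{question}[{\cite[Problem 4.33]{K3}}]\label{q:k3}
Can every surface in $S^4$ be unknotted by a finite sequence of admissible surgeries?
\end{question}

The classical model is that a crossing change of a knot in $S^3$ is a Dehn surgery in its complement that returns $S^3$. Spinning these surgeries, Larson \cite{Larson} showed that any two spun knots are related by surgery on a link of tori, extending a result of Larson--Meier \cite{LM} on spins of fibered knots. That argument needs the 2-knot to come from a classical knot. For closed 4-manifolds, Baykur--Sunukjian \cite{BS} constructed sequences of torus surgeries in great generality, but their sequences pass through other manifolds along the way. As far as we know, Question \ref{q:k3} was open for general 2-knots, with any number of surgeries allowed.

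The main tool is Asimov's lemma on round handles \cite{Asimov}, in the form used in \cite{BS,Larson}: a surgery on a sphere and a surgery on a disjoint circle together make one torus surgery. The new point is the choice of the sphere. Surgery on a \emph{parallel copy} of a 2-knot makes the knot bound a 3-ball, and the ambient manifold can then be restored by surgery on a circle that misses this ball.

Theorem \ref{thm:main} extends to many surfaces of positive genus.

\begin{corollary}\label{cor:handles}
Let $F$ be obtained from a 2-knot by attaching disjoint 1-handles, compatibly with the orientation, and then taking the connected sum with any number of copies of $P_\pm$. Then $F$ can be unknotted by one admissible surgery.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:handles}]
Let $K$ be the 2-knot, and let $T$ be a torus along which an admissible surgery unknots $K$. By general position, $T$ misses the core arcs of the 1-handles. After shrinking the 1-handles and the summands $P_\pm$, it misses $F$. The surgery turns $F$ into an unknotted sphere with 1-handles and summands $P_\pm$. Attaching an orientation-compatible 1-handle to a connected unknotted orientable surface gives an unknotted surface \cite{HK,Boyle88}, so the result is unknotted.
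\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Corollary \ref{cor:handles} covers all connected orientable ribbon surfaces, all twist-spun tori \cite{Boyle93}, and all projective planes of the form $K\#P_\pm$. The last class contains the exotic projective planes of Miyazawa \cite{Miyazawa}.
\item The torus that unknots a 2-knot $K$ is explicit. It is a parallel copy of $K$ with one tube running around a meridian of $K$ (Remark \ref{rem:explicit}). It is knotted in general, but it can be replaced by an unknotted torus whenever one 1-handle suffices to unknot $K$ (Proposition \ref{prop:unknotted}).
\item The classical analogue of Theorem \ref{thm:main} is false. Every knot in $S^3$ can be unknotted by two twists along unknots \cite{Ohyama}, but one twist is not always enough \cite{MY}.
\end{enumerate}
\end{remarks}

For links of spheres the answer to Question \ref{q:k3} is again yes, and we determine the optimal number of surgeries.

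\begin{theorem}\label{thm:links}
Every link of $n$ 2-spheres in $S^4$ can be unknotted by $n$ admissible surgeries. For every $n\ge1$ there is such a link that cannot be unknotted by fewer.
\end{theorem}

If arbitrary disconnected surfaces are allowed, the answer is no.

\begin{theorem}\label{thm:no}
There is a link of two projective planes in $S^4$ that cannot be unknotted by any sequence of admissible surgeries.
\end{theorem}

We do not settle Question \ref{q:k3} for all connected surfaces of positive genus, so the following remains open.

\begin{question}\label{q:connected}
Can every connected surface in $S^4$ be unknotted by admissible surgeries? Can the irreducible projective plane of \cite{HKMN}, or the tori with aspherical exterior of \cite{aspherical}, be unknotted by just one?
\end{question}

We do prove that it is enough to leave $S^4$ once, for a manifold that does not depend on the surface.

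\begin{theorem}\label{thm:two}
Every closed connected surface $F\subset S^4$, orientable or not, can be unknotted by two successive torus surgeries in its complement. The ambient manifold is $(S^1\times S^3)\#(S^2\times S^2)$ after the first surgery and $S^4$ after the second.
\end{theorem}

We also show in Proposition \ref{prop:tori} that one admissible surgery unknots a further class of tori, which includes the turned spun tori.

\subsection*{Organization}

Section \ref{sec:main} realizes tubing to a sphere as a torus surgery and deduces Theorem \ref{thm:main}. Section \ref{sec:links} contains Theorems \ref{thm:links} and \ref{thm:no}. Section \ref{sec:genus} treats connected surfaces of positive genus.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\emph{Surgery on a sphere} with trivial normal bundle replaces $S^2\times D^2$ by $B^3\times S^1$. \emph{Surgery on a framed circle} is the inverse operation. A \emph{1-handle} on a surface is an embedded $I\times D^2$ that meets the surface exactly in $\partial I\times D^2$. Attaching it replaces these two disks by the tube $I\times\partial D^2$.

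The following lemma is the case of Asimov's lemma \cite{Asimov} that we need; see \cite{BS} and \cite[Section 4]{Larson}. Iwase \cite{Iwase} used tori of the same shape to realize Gluck twists. We include a proof in order to keep track of the torus.

\begin{lemma}\label{lem:round}
Let $S$ be a 2-sphere with trivial normal bundle in a 4-manifold $M$, and let $c\subset M\setminus S$ be a framed circle. Let $a$ be an arc joining $S$ to $c$, and let $R$ be a regular neighborhood of $S\cup a\cup c$. Then the result of surgery on both $S$ and $c$ is also the result of one surgery on a torus $T\subset R$, and the two descriptions agree outside $R$.

The torus $T$ is obtained from $S$ by attaching a 1-handle whose core follows $a$, runs once along $c$, and returns along $a$.
\end{lemma}

\begin{proof}
We use dotted circle notation \cite[Section 5.4]{GS}. Let $x\cup y\cup z$ be the Borromean rings. Define $A$ by putting dots on $x,y$ and framing $0$ on $z$. Define $A'$ by putting dots on $z,y$ and framing $0$ on $x$. Both are copies of $T^2\times D^2$, and both have as boundary the 0-surgery on $x\cup y\cup z$. Replacing $A$ by $A'$ is therefore a torus surgery.

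Attach a 2-handle $H$ to each of $A$ and $A'$ along a 0-framed meridian of $y$. In both cases $H$ fills in the neighborhood of the disk that was removed for the dotted circle $y$. Thus $y$ and its meridian can be erased from both diagrams, by the same identification of boundaries. What remains is the unlink $x\sqcup z$. It has a dot on $x$ and framing $0$ on $z$ in $A\cup H$, and the opposite decorations in $A'\cup H$. Hence
\[
A\cup H\cong (S^1\times B^3)\,\natural\,(S^2\times D^2),
\]
and $A'\cup H$ is obtained from this manifold, relative to the boundary, by surgery on the core circle and on the core sphere. Identify $A\cup H$ with $R$ so that the framed core circle goes to the framed circle $c$ and the core sphere goes to $S$. This proves the first assertion.

For the second, let $\Delta$ be a disk bounded by $z$ that misses $x$ and meets $y$ twice. Capping $\Delta$ with the core of the 2-handle on $z$ gives $S$. If we first tube $\Delta$ along an arc of $y$, we get the core torus of $A$ instead. This arc links $x$ once, so the tube runs once along $c$.
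\end{proof}

Theorem \ref{thm:main} is a consequence of the next proposition, which holds in any 4-manifold.

\begin{proposition}\label{prop:tube}
Let $F$ be a closed surface, possibly disconnected, in a connected 4-manifold $M$. Let $S\subset M\setminus F$ be a 2-sphere with trivial normal bundle, and let $F'$ be obtained from $F\sqcup S$ by attaching a 1-handle $h$ that joins $F$ to $S$. Then one torus surgery in the complement of $F'$ turns $(M,F')$ into $(M,F)$.
\end{proposition}

\begin{proof}
Push $S$ off itself along a nowhere zero normal vector field that points away from $h$ at the foot of $h$. This gives a parallel sphere $S_1$ and a product region between $S$ and $S_1$ that meets $F\cup h$ only in that foot. Let $M_1$ be the result of surgery on $S_1$, performed in a neighborhood disjoint from $F\cup h\cup S$. Both $F$ and $F'$ survive in $M_1$. Let $c_1$ be the core of the new $B^3\times S^1$, with its product framing. Surgery on $c_1$ turns $(M_1,F)$ back into $(M,F)$.

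\begin{claim}\label{claim:isotopic}
The surfaces $F$ and $F'$ are isotopic in $M_1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:isotopic}]
Cap off the product region with a ball $B^3\times\pt$ of the new $B^3\times S^1$. The result is a 3-ball $B\subset M_1$ with boundary $S$, which meets $F\cup h$ only in the foot of $h$ on $S$. Thus $B\cup h$ is a 3-ball that meets $F$ in a disk of its boundary. Pushing this disk across $B\cup h$ carries $F$ to $F'$.
\end{proof}

By isotopy extension, there is an orientation-preserving diffeomorphism $\phi$ of $M_1$ with $\phi(F)=F'$. The framed circle $c=\phi(c_1)$ is disjoint from $F'$, and $\phi$ shows that surgery on $c$ turns $(M_1,F')$ into $(M,F)$.

Two circles in a 4-manifold are generically disjoint, so a small isotopy moves $c$ off $c_1$. A radial isotopy then moves $c$ out of the new $B^3\times S^1$. Neither isotopy meets $F'$. We may therefore regard $c$ as a framed circle in $M$ that is disjoint from $F'$ and from $\nu(S_1)$.

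We have shown that $(M,F)$ is obtained from $(M,F')$ by surgery on the disjoint submanifolds $S_1$ and $c$ of $M\setminus F'$. This manifold is connected, so they can be joined by an arc in it. Lemma \ref{lem:round} combines the two surgeries into one torus surgery in $M\setminus F'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K_0$ and $K_1$ be 2-knots. The normal bundle of $K_0$ is trivial, so there is an embedded product $K_0\times[0,1]\subset S^4$ with $K_0\times 0=K_0$. Choose a disk $d\subset K_0$ and set $h=d\times[0,1]$. Attaching $h$ to $K_0\sqcup(K_0\times1)$ produces the sphere
\begin{equation}\label{eq:unknot}
U=\partial\bigl(\overline{K_0\setminus d}\times[0,1]\bigr).
\end{equation}
This sphere bounds a 3-ball, so it is unknotted.

Now choose a small 4-ball that is centered at a point of $K_0\times1$ and is disjoint from $K_0\cup h$. Let $S$ be obtained from $K_0\times 1$ by taking the connected sum with $K_1$ inside this ball. Then $S$ is disjoint from $K_0$, and attaching $h$ to $K_0\sqcup S$ produces $U\#K_1=K_1$. By Proposition \ref{prop:tube}, the knots $K_1$ and $K_0$ differ by one admissible surgery.
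\end{proof}

\begin{remark}\label{rem:explicit}
The unknotting surgery can be seen directly. Write $\nu(K)=K\times D^2$, and set $S=K\times\{\tfrac12\}$ and $c=\pt\times\partial D^2$. After surgery on $S$, the knot $K=K\times\{0\}$ bounds a 3-ball that misses $c$. In the surgered manifold, ignoring $K$, the circle $c$ is isotopic to the core of the new $B^3\times S^1$. So surgery on $c$, with the corresponding framing, gives back $S^4$. The torus of Lemma \ref{lem:round} is $S$ with a tube running along $c$.
\end{remark}

A classical crossing change is a surgery on an \emph{unknotted} circle. Varying the circle $c$ of Remark \ref{rem:explicit} gives the same refinement for some 2-knots.

\begin{proposition}\label{prop:unknotted}
Suppose that attaching one 1-handle to the 2-knot $K$ gives an unknotted torus. Then $K$ can be unknotted by one admissible surgery along a torus that is unknotted in $S^4$.
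\end{proposition}

\begin{proof}
Let $S$ be a parallel copy of $K$, and let $V$ be the product region between them. Some 1-handle turns $S$ into an unknotted torus. By Boyle \cite{Boyle88}, an orientation-compatible 1-handle on $S$ is determined up to isotopy by the double coset $\langle\mu\rangle g\langle\mu\rangle\subset\pi_1(S^4\setminus S)$ of its core, where $\mu$ is a meridian. We choose the representative $g$ to have linking number one with $S$.

Since $V$ collapses to $S$, we can represent $g$ by a circle $c$ disjoint from $V$, joined to $S$ by an arc disjoint from $K$. Give $c$ either framing and apply Lemma \ref{lem:round} in $S^4\setminus K$. The resulting torus $T$ is $S$ with the chosen 1-handle attached, so it is unknotted in $S^4$. In the surgered manifold $M'$ the knot $K$ bounds a 3-ball, as in Remark \ref{rem:explicit}.

It remains to see that $M'\cong S^4$, which is a result of Montesinos \cite{Montesinos}. We recall the argument. A solid torus bounded by $T$ meets the exterior of $T$ in a solid torus $W$. Since $c$ links $S$ once, $H_1(M')=0$. So the slope of the surgery is, up to sign, $\mu(T)+\gamma$ for some $\gamma\in H_1(\partial W)$, where $\mu(T)$ is the meridian of $T$. The torus group acts on $W$, and $\gamma$ determines a loop $r_t$ in this group. The map $(w,t)\mapsto(r_t(w),t)$ of a product neighborhood $W\times I$ extends by the identity to a diffeomorphism of the exterior of $T$. It takes $\mu(T)$ to $\mu(T)+\gamma$, so $M'\cong S^4$.
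\end{proof}

\section{Links of surfaces}\label{sec:links}

The upper bound for links of spheres follows from Proposition \ref{prop:tube}. For the lower bound we use homology with twisted coefficients.

\begin{thmlinks}
Every link of $n$ 2-spheres in $S^4$ can be unknotted by $n$ admissible surgeries. For every $n\ge1$ there is such a link that cannot be unknotted by fewer.
\end{thmlinks}

\begin{proof}
Let $L=K_1\sqcup\dots\sqcup K_n$, and choose disjoint neighborhoods $\nu(K_i)$. By Proposition \ref{prop:tube} and \eqref{eq:unknot}, one admissible surgery replaces $K_i$ by the boundary of a 3-ball in $\nu(K_i)$ and leaves the other components in place. After $n$ such steps the components bound disjoint 3-balls, so the link is unknotted.

For the lower bound, orient the components, and let $m_1,\dots,m_n$ be their meridians. We carry the order and orientations through each surgery. A point $\chi=(\chi_1,\dots,\chi_n)\in(\C^*)^n$ defines a rank one local system $\C_\chi$ on the exterior $E(L)$, with holonomy $\chi_i$ around $m_i$. Set
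\[
d_L(\chi)=\dim_\C H_1(E(L);\C_\chi).
\]

\begin{claim}\label{claim:jump}
If $L$ and $L'$ differ by an admissible surgery, then there are integers $a_1,\dots,a_n$ such that $|d_L(\chi)-d_{L'}(\chi)|\le1$ whenever $\chi_1^{a_1}\cdots\chi_n^{a_n}=1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:jump}]
Let $T$ be the surgery torus, and let $Z=E(L)\setminus\nu(T)$. By Alexander duality, $H_1(Z)$ is free abelian on $m_1,\dots,m_n$ and the meridian $\mu(T)$. Write the class of the slope in $H_1(Z)$ as $p\,\mu(T)+\sum a_im_i$.

Suppose that $\prod\chi_i^{a_i}=1$. The character of $H_1(Z)$ given by $m_i\mapsto\chi_i$ and $\mu(T)\mapsto1$ is then trivial on both $\mu(T)$ and the slope. It therefore extends over both $E(L)$ and $E(L')$, in each case as $\chi$. Each of these manifolds is obtained from $Z$ by attaching one 2-handle, two 3-handles and a 4-handle. So each of $d_L(\chi)$ and $d_{L'}(\chi)$ is either equal to $\dim H_1(Z;\C_\chi)$ or one less.
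\end{proof}

Let $J$ be the spin of the connected sum of $2n$ trefoils, and let $L$ be the split union of $n$ copies of $J$. Suppose that $k<n$ admissible surgeries unknot $L$. The $k$ equations given by Claim \ref{claim:jump} define a subgroup of $(\C^*)^n$ whose identity component $\Lambda$ is an algebraic torus of positive dimension. Some coordinate $\chi_j$ is nonconstant on $\Lambda$, and hence maps $\Lambda$ onto $\C^*$. Choose $\chi\in\Lambda$ with $\chi_j=e^{\pi i/3}$.

The group of the unlink is free of rank $n$, so Claim \ref{claim:jump} gives
\[
d_L(\chi)\le n+k<2n.
\]
On the other hand, the group of $L$ is a free product of $n$ copies of the group $\pi$ of $J$. By the Mayer--Vietoris sequence, the $j$-th copy contributes a subspace $H_1(\pi;\C_{\chi_j})$ of $H_1(E(L);\C_\chi)$. The Alexander module of $J$ is $\bigl(\Z[t^{\pm1}]/(t^2-t+1)\bigr)^{2n}$, and $\chi_j$ is a root of $t^2-t+1$. Hence this subspace has dimension $2n$, which is a contradiction.
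\end{proof}

The obstruction for non-orientable links is the usual mod 2 linking number, evaluated on a torsion class.

\begin{thmno}
There is a link of two projective planes in $S^4$ that cannot be unknotted by any sequence of admissible surgeries.
\end{thmno}

\begin{proof}
Let $L=F_1\sqcup F_2$ be a link of two projective planes, and let $\gamma$ be the generator of $H_1(F_1;\Z)\cong\Z/2$. The group $H_1(S^4\setminus F_2;\Z)\cong\Z/2$ is generated by a meridian $m$ of $F_2$. Define $\ell(L)\in\Z/2$ by the equation $\gamma=\ell(L)\,m$ in this group. If $L$ is split, then $\ell(L)=0$.

We check that $\ell$ is unchanged by an admissible surgery along a torus $T$. Let $Z=S^4\setminus\nu(F_2\cup T)$. By Alexander duality,
\[
H_1(Z;\Z)=(\Z/2)\,m\oplus\Z\,\mu(T).
\]
Since $F_1\subset Z$, the class $\gamma$ is torsion in $H_1(Z;\Z)$. Thus $\gamma=\epsilon\,m$ there, for some $\epsilon\in\Z/2$. This equation continues to hold after any filling of $\partial\nu(T)$. So $\ell=\epsilon$ both before and after the surgery.

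It remains to find a link with $\ell=1$, for which we take the classical pair of Veronese surfaces. View $S^4$ as the unit sphere in the space of traceless symmetric real $3\times3$ matrices. Let $F_1$ consist of the matrices whose two smallest eigenvalues agree, and let $F_2=-F_1$. Outside $F_2$ the largest eigenvalue is simple, so its eigenline defines a map $S^4\setminus F_2\to\mathbb{RP}^2$. This map restricts to a diffeomorphism on $F_1$. Hence $\gamma$ is nonzero in $H_1(S^4\setminus F_2;\Z)$, and $\ell(F_1\sqcup F_2)=1$.
\end{proof}

\begin{remark}
The proof uses only the homology of the ambient manifold. So this link cannot be unknotted even by a sequence of torus surgeries passing through arbitrary integer homology spheres.
\end{remark}

\section{Connected surfaces of positive genus}\label{sec:genus}

A surface of positive genus need not compress to a sphere in $S^4$. It does so once it has a dual sphere, and one torus surgery provides such a sphere. We use the following three facts.

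\begin{itemize}
\item Gabai's light bulb theorem \cite[Theorem 3.1]{Gabai}. If a 2-sphere in $S^2\times S^2$ is homologous to $x_0\times S^2$ and meets $S^2\times y_0$ transversely in a single point, then it is isotopic to $x_0\times S^2$.
\item The Whitney--Massey theorem \cite{Massey}. A connected surface in $S^4$ that is diffeomorphic to $\#_r\mathbb{RP}^2$ has normal Euler number in $\{-2r,-2r+4,\dots,2r\}$.
\item The standard moves on a disk whose boundary lies on a surface: pushing a double point off the boundary, and boundary twisting \cite[Chapters 1--2]{FQ}.
\end{itemize}

\begin{thmtwo}
Every closed connected surface $F\subset S^4$, orientable or not, can be unknotted by two successive torus surgeries in its complement. The ambient manifold is $(S^1\times S^3)\#(S^2\times S^2)$ after the first surgery and $S^4$ after the second.
\end{thmtwo}

\begin{proof}
Let $m$ be a meridian of $F$, bounding a normal disk $\delta$. Write
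\[
S^4=(S^1\times B^3)\cup(D^2\times S^2),
\]
where $S^1\times B^3=\nu(m)$ and $\delta$ meets the second piece in $D^2\times y_0$. Surgery on $m$ with the product framing gives $X=S^2\times S^2$. The surface $F\subset X$ meets $G=S^2\times y_0$ transversely in one point.

Let $S_0$ be an unknotted sphere in a small ball away from $F\cup\nu(m)$. Surgery on $S_0$ adds a summand $S^1\times S^3$. By Lemma \ref{lem:round}, one torus surgery in the complement of $F$ therefore turns $(S^4,F)$ into
\begin{equation}\label{eq:middle}
\bigl(X\#(S^1\times S^3),\,F\bigr),
\end{equation}
where the sum is taken in a ball disjoint from $F$. Since $X\setminus F$ is connected, the pair \eqref{eq:middle} does not change if we move this ball or isotope $F$ in $X$.

The next claim is a version of Norman's trick \cite{Norman}. Auckly--Sadykov \cite{AS} use a similar splitting of crosscaps.

\begin{claim}\label{claim:compress}
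There is a sphere $K\subset X$, isotopic to $x_0\times S^2$, with the following property. If $F$ is orientable, it is obtained from $K$ by attaching disjoint 1-handles. If $F$ is non-orientable, it is the connected sum of $K$ with copies of $P_\pm$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:compress}]
Choose disjoint simple closed curves $c_1,\dots,c_r\subset F\setminus G$ that cut $F$ into a connected planar surface. If $F$ is non-orientable, choose all of them to be one-sided, so that $F\cong\#_r\mathbb{RP}^2$.

The manifold $X\setminus G$ is simply connected. So the $c_i$ bound generically immersed disks $D_i\subset X\setminus G$ that are normal to $F$ along their boundaries. Remove all double points of $\bigcup D_i$ by pushing them off the boundaries of the disks. This creates only new intersections with $F$, and the $D_i$ are now embedded and disjoint.

Along $c_i$, the direction normal to $c_i$ in $F$ is a line subbundle of the normal bundle of $D_i$. Let $k_i$ be the number of half twists that it makes relative to a trivialization over $D_i$. Then $k_i$ is even exactly when $c_i$ is two-sided. A boundary twist changes $k_i$ by $2$ or $-2$, as we choose, and adds one intersection with $F$. If $F$ is orientable, we arrange that every $k_i=0$. Otherwise we arrange that $k_i=\pm1$, with signs to be chosen below.

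Next we remove the intersections of $F$ with the interiors of the $D_i$. For each such point take its own parallel copy of $G$, disjoint from the disks. Join each point to the intersection of its copy with $F$ by an arc in $F\setminus\bigcup c_i$. Since this surface is connected, the arcs can be chosen disjoint from each other and from $G$. Tube the disks to the copies of $G$ along the normal circle bundle of $F$ over these arcs. The new disks are embedded, pairwise disjoint and disjoint from $G$, and they meet $F$ only in their boundaries. The numbers $k_i$ are unchanged, because $G$ has trivial normal bundle.

If $k_i=0$, then $D_i$ is a framed compressing disk, and we compress $F$ along it. If $k_i=\pm1$, a 4-ball neighborhood of $D_i$ meets $F$ in a pushed-in unknotted band with one half twist. This exhibits a summand $P_+$ or $P_-$, according to the sign of $k_i$, and we replace the band by a trivial disk. In both cases we obtain a sphere $K$ that meets $G$ transversely in one point, and $F$ is recovered from $K$ as stated.

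The normal Euler number $e(F)$ is the same in $X$ as in $S^4$. If $F$ is orientable, then $K\cdot K=e(F)=0$. Otherwise $e(F)$ is the sum of $K\cdot K$ and the Euler numbers $\pm2$ of the $r$ summands. By the Whitney--Massey theorem, we can choose the signs of the $k_i$ so that these $r$ Euler numbers add up to $e(F)$. Then again $K\cdot K=0$. Together with $K\cdot G=\pm1$, this shows that $K$, suitably oriented, is homologous to $x_0\times S^2$. The light bulb theorem completes the proof of the claim.
\end{proof}

Let $S$ be a parallel copy of $K$ that misses the cores of the 1-handles. After shrinking the 1-handles or the summands $P_\pm$, we may assume that $S$ is disjoint from $F$. Take the connected sum in \eqref{eq:middle} away from $S$ and from the product region between $K$ and $S$. Let $c$ be the circle $S^1\times\pt$ in the summand $S^1\times S^3$.

Surgery on $c$ removes this summand. Surgery on $S$ turns $X$ into $S^4$, because $S$ is isotopic to a factor. In this $S^4$ the sphere $K$ bounds a 3-ball. So $F$ is now an unknotted sphere with 1-handles or with summands $P_\pm$, and it is unknotted as in the proof of Corollary \ref{cor:handles}. By Lemma \ref{lem:round}, the surgeries on $S$ and $c$ form one torus surgery in the complement of $F$. This completes the proof of Theorem \ref{thm:two}.
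\end{proof}

The first surgery above fails to be admissible because $S_0$ does not link $m$. In Remark \ref{rem:explicit} the sphere and the circle link once, but there the sphere is a parallel copy of the surface, which is available only in genus zero. When $F$ is a torus, we can instead perform a torus surgery on a twisted parallel copy of $F$ itself.

\begin{proposition}\label{prop:tori}
Let $F\subset S^4$ be a torus with meridian $\mu$, and let $\alpha\subset\partial\nu(F)$ be a pushoff of an essential simple closed curve on $F$. If surgery on $F$ with slope $\mu+\alpha$ gives $S^4$, then $F$ can be unknotted by one admissible surgery.
\end{proposition}

\begin{proof}
Write $\nu(F)=S^1\times V$, where $V$ is a solid torus with meridian $\mu$ and longitude $\alpha$. Then $F=S^1\times C$, where $C$ is the core of $V$. Let $\Theta\subset V$ be a smaller concentric torus, and let $\gamma\subset\Theta$ be a curve of slope $\mu+\alpha$.

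Perform Dehn surgery on $\gamma$ with the framing induced by $\Theta$. This cuts $V$ along $\Theta$, attaches a 2-handle along $\gamma$ to each of the two pieces, and glues the resulting boundary spheres together. The curve $\gamma$ is a longitude of the inner piece, so that piece becomes a 3-ball in which $C$ bounds a disk. The outer piece becomes a punctured solid torus with meridian $\mu+\alpha$. Thus $V$ becomes a solid torus with meridian $\mu+\alpha$, in which $C$ bounds a disk.

The product of this Dehn surgery with $S^1$ is a torus surgery along $S^1\times\gamma$, which is disjoint from $F$. The new ambient manifold is the surgery on $F$ with slope $\mu+\alpha$, which is $S^4$ by hypothesis. In it $F$ bounds a solid torus, so $F$ is unknotted.
\end{proof}

\begin{remark}
By a lemma of Gompf \cite{Gompf}, the hypothesis of Proposition \ref{prop:tori} holds whenever $F$ is a regular fiber of a fishtail neighborhood with vanishing cycle $\alpha$. Larson \cite[Section 3]{Larson} showed that the turned spun torus of every classical knot is such a fiber. Hence each of these tori can be unknotted by one admissible surgery.
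\end{remark}

\end{document}
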